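\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf Indecomposable quiver representations and Kac's cell conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\oO}{\mathcal{O}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
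\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
Kac conjectured in 1983 that the isomorphism classes of indecomposable
representations of a quiver, with a given dimension vector, can be
decomposed into affine cells. We show that this fails for every wild
quiver, even if the cells are only required to be constructible and
continuous. The obstruction is a Brauer class attached to the generic
indecomposable representation. We prove that this class is non-zero for
every divisible non-isotropic imaginary root, using reflection functors
of deformed preprojective algebras.
\end{abstract}

\section{Introduction}
Let $Q$ be a quiver with Euler form $\langle\ ,\ \rangle$, let $\alpha$
be a positive root, and put $p(\alpha)=1-\langle\alpha,\alpha\rangle$.
Our starting point is the following theorem.

\begin{thm}[\cite{Kac2}, \cite{HLR}]\label{count}
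The number of isomorphism classes of absolutely indecomposable
representations of $Q$ over $\mathbb{F}_q$ with dimension vector $\alpha$
is a monic polynomial
$$A_{\alpha}(q)=\sum_{j=0}^{p(\alpha)}a_jq^j,$$
whose coefficients are non-negative integers.
\end{thm}

Polynomiality is due to Kac, who conjectured both the positivity of the
$a_j$ and a Lie theoretic formula for $a_0$. Crawley-Boevey and Van den
Bergh~\cite{CV} proved these conjectures for indivisible $\alpha$. The
general case was settled by Hausel~\cite{Ha} for the constant term, and by
Hausel, Letellier and Rodriguez-Villegas~\cite{HLR} for positivity.

Kac also proposed a geometric reason for positivity. Let $\iI_{\alpha}$ be
the set of isomorphism classes of indecomposable complex representations
with dimension vector $\alpha$.

\begin{conj}[\cite{Kac2}]\label{conj}
The set $\iI_{\alpha}$ is a disjoint union of locally closed subvarieties
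isomorphic to affine spaces, $a_j$ of which have dimension $j$.
\end{conj}

In this paper we disprove Conjecture~\ref{conj}.

\subsection{Cells of indecomposable representations}
Since $\iI_{\alpha}$ is not a variety, we must say what a cell is. Let $R$
be the vector space of representations with dimension vector $\alpha$, and
let $G=\prod_i\GL_{\alpha_i}$. We regard elements of $\iI_{\alpha}$ as
$G$-orbits in $R$.

\begin{defi}\label{cell}
A \emph{$j$-cell} is an injective map $c\colon\A^j\to\iI_{\alpha}$ such that
\begin{itemize}
\item the graph $\Gamma_c=\{(t,x)\in\A^j\times R\mid x\in c(t)\}$ is
constructible;
\item $c$ is continuous: for every closed $G$-stable $W\subset R$, the set
$\{t\mid c(t)\subset W\}$ is Zariski closed.
\end{itemize}
We call $c$ \emph{geometric} if $Z=\bigcup_tc(t)$ is locally closed in $R$
and the induced map $Z\to\A^j$ is a geometric quotient. We call $c$
\emph{parametrized} if it is induced by a morphism $\A^j\to R$.
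\end{defi}

Geometric cells give the literal reading of Conjecture~\ref{conj}.
Parametrized cells give its reading in terms of normal forms, which has been
pursued by Kinser and Weist~\cite{KW}. A general cell is a much weakernotion. It need not be locally closed, it need not carry a family of
representations, and the endomorphism algebra may jump along it. A related
conjecture for fine moduli spaces of stable representations is discussed
in~\cite{Re}.

\subsection{Main result}
We say that $\alpha$ is \emph{divisible} if $\gcd(\alpha_i)>1$.

\begin{thm}\label{main}
Let $Q$ be any quiver, and let $\alpha$ be a divisible positive root with
$\langle\alpha,\alpha\rangle<0$.
\begin{enumerate}
\item[(i)] There is no geometric $p(\alpha)$-cell and no parametrized
$p(\alpha)$-cell in $\iI_{\alpha}$.
\item[(ii)] If $\alpha$ lies in the fundamental region, then $\iI_{\alpha}$
has no $p(\alpha)$-cell of any kind. In particular, $\iI_{\alpha}$ is not a
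finite union of cells.
\end{enumerate}
\end{thm}

\begin{cor}\label{wild}
Let $Q$ be a connected quiver which is neither Dynkin nor extended Dynkin.
Then Conjecture~\ref{conj} fails for infinitely many roots of $Q$, for each
of the three notions of cell.
\end{cor}

Pairs of $2\times2$ matrices up to conjugation already give a
counterexample (cf.~Example~\ref{small}). For geometric cells the
conjecture also fails for an indivisible root
(cf.~Example~\ref{indiv}).

Two weaker statements are not decided here. One is the conjecture for
indivisible roots, with parametrized or general cells. The other is the
existence of a constructible bijection between $\iI_{\alpha}$ and a disjoint
union of affine spaces, with no continuity requirement
(cf.~Remark~\ref{piece}).

\subsection{Strategy of the proof of Theorem~\ref{main}}
The generic point of a $j$-cell $c$ gives a representation whose isomorphism
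class is Galois invariant. The obstruction to descending it defines a class
$$b(c)\in\Br(\C(\A^j)).$$
We compute this class in two ways.

First we show that $b(c)\neq0$ when $j=p(\alpha)$. For Schur roots this is
the non-triviality of the Brauer class on a moduli space of quiver
representations, which is known from the work of Le Bruyn and
Schofield~\cite{LS}, \cite{Sc}. (Also see Reineke and Schr\"oer~\cite{RS}.)
For those roots, the assertion about parametrized cells is an immediate
consequence of these works. For a general root the indecomposable
representations are not dense in $R$, and no such moduli space is available.
As in~\cite{CB} and~\cite{CV}, we lift representations to a deformed
preprojective algebra. There we can cross the walls of the Weyl chambers one
at a time until we reach the fundamental region, and the Brauer class is
unchanged at each step.

Next we show that $b(c)$ is unramified along any divisor of $\A^j$ on which
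the dimension of the endomorphism algebra does not jump. Here continuity
takes the place of a family of representations. For geometric cells, and for
all cells in part (ii), there are no jumps in codimension one. Since
$\Br(\A^j)=0$, we obtain $b(c)=0$.

Section~\ref{review} collects the results on quivers which we use. The Brauer
class is introduced in Section~\ref{brauer}, and its non-vanishing is proved
in Section~\ref{reflect}. Section~\ref{proof} contains the proof of
Theorem~\ref{main}, apart from two lemmas which are left to
Section~\ref{tech}.

\subsection{Notation and conventions}
Varieties are over $\C$, and all fields contain $\C$. Quivers are finite, and
may have loops and oriented cycles. The vertex set is $Q_0$, and an arrow $a$
goes from $ta$ to $ha$. We put
$$\langle\beta,\gamma\rangle=\beta\cdot\gamma-\sum_a\beta_{ta}\gamma_{ha},
\qquad
(\beta,\gamma)=\langle\beta,\gamma\rangle+\langle\gamma,\beta\rangle.$$
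The coordinate vectors are denoted by $e_i$. The \emph{fundamental region}
consists of the non-zero $\alpha\in\Z_{\ge0}^{Q_0}$ with connected support
such that $(\alpha,e_i)\le0$ for all $i$. A \emph{brick} is a module whose
endomorphisms are all scalar.

\section{Review of work of Kac and Crawley-Boevey}\label{review}
\subsection{Roots}
For a vertex $i$ without loops, let $s_i(\beta)=\beta-(\beta,e_i)e_i$. This
reflection preserves $\langle\beta,\beta\rangle$ and the greatest common
divisor of the entries of $\beta$. The positive imaginary roots are the
vectors obtained from the fundamental region by sequences of reflections.

For a constructible $G$-stable set $Z\subset R$, let $Z_{(d)}$ be the union of
its $d$-dimensional orbits. The \emph{number of parameters} of $Z$ is
$\max_d(\dim Z_{(d)}-d)$.

\begin{thm}[\cite{Kac1}, \cite{Kac2}; see also \cite{KR}]\label{kac}
For a positive root $\alpha$, the indecomposable representations form a
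constructible subset of $R$ whose number of parameters is $p(\alpha)$. If
$\alpha$ lies in the fundamental region and
$\langle\alpha,\alpha\rangle<0$, then a general point of $R$ is a brick.
\end{thm}

The image of a $j$-cell has $j$ parameters. Hence every finite covering of
$\iI_{\alpha}$ by cells contains a $p(\alpha)$-cell.

\subsection{Deformed preprojective algebras}
Let $\overline{Q}$ be obtained from $Q$ by adding a reverse arrow $a^{\ast}$
for each arrow $a$. For $\lambda\in\C^{Q_0}$, the deformed preprojective
algebra is
$$\Pi^{\lambda}=\C\overline{Q}\Big/\Big(\sum_a[a,a^{\ast}]-\lambda\Big).$$
Let $Y(\lambda,\alpha)$ be the variety of its modules with dimension vector
$\alpha$, and let
$$\pi\colon Y(\lambda,\alpha)\longrightarrow R$$
forget the arrows $a^{\ast}$. The following statements hold over any
algebraically closed field containing $\C$.

\begin{thm}\label{cb}
\begin{enumerate}
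\item[(i)] {\rm\cite[Theorem~3.3]{CB}} If $\lambda\cdot\alpha=0$ and $x\in R$
is indecomposable, then $\pi^{-1}(x)$ is a non-empty affine subspace of
dimension $\dim\Ext^1(x,x)$.
\item[(ii)] {\rm\cite[Theorem~1.2]{CB}} Let $\alpha$ be a positive root with
$\lambda\cdot\alpha=0$. Suppose that $p(\alpha)>\sum_kp(\beta_k)$ whenever
$\alpha$ is a sum of at least two positive roots $\beta_k$ with
$\lambda\cdot\beta_k=0$. Then $Y(\lambda,\alpha)$ is reduced and irreducible of
dimension $\alpha\cdot\alpha-1+2p(\alpha)$, and its general point is a simple
module.
\item[(iii)] {\rm\cite[Theorem~5.1]{CH}} Suppose that there is no loop at $i$
and that $\lambda_i\neq0$. Define $r_i\lambda$ by
$r_i\lambda\cdot s_i\beta=\lambda\cdot\beta$. There is an equivalence from
$\Pi^{\lambda}$-modules to $\Pi^{r_i\lambda}$-modules which acts by $s_i$ on
dimension vectors.
\end{enumerate}
\end{thm}

The equivalence in (iii) is the \emph{reflection functor}. It replaces the
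space at $i$ by the kernel of the map formed by the arrows ending at $i$. The
new arrows are given by formulas in the old ones with coefficients in $\C$.
So the functor acts on semilinear maps as well as on linear ones.

We call $\lambda$ \emph{generic for $\alpha$} if the integral vectors
orthogonal to $\lambda$ are exactly those proportional to $\alpha$. Such a
$\lambda$ always exists.

\begin{lem}\label{irr}
Let $\alpha$ be a positive root with $\langle\alpha,\alpha\rangle<0$, and let
$\lambda$ be generic for $\alpha$. Then $Y(\lambda,\alpha)$ is irreducible of
dimension $\alpha\cdot\alpha-1+2p(\alpha)$. Its bricks form a smooth dense open
subset $Y^{\circ}(\lambda,\alpha)$.
\end{lem}
\begin{proof}
Write $\alpha=h\alpha_0$ with $\alpha_0$ indivisible, and put
$d=-\langle\alpha_0,\alpha_0\rangle\ge1$. A decomposition as in
Theorem~\ref{cb}~(ii) has the form $\beta_k=m_k\alpha_0$ for $1\le k\le r$,
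where $r\ge2$. We have
$$p(\alpha)-\sum_kp(\beta_k)=1-r+2d\sum_{k<l}m_km_l\ge(r-1)^2>0,$$
so that theorem applies. The defining equation of $Y(\lambda,\alpha)$ is a
moment map for $G/\C^{\ast}$. A moment map is submersive at points with trivial
stabilizer, and hence at bricks.
\end{proof}

\section{Brauer classes of indecomposable representations}\label{brauer}
In this section, a module means a finite dimensional module over $\C Q$ or
$\Pi^{\lambda}$, after an extension of scalars.

\subsection{Generalities}
Let $M$ be an indecomposable module over the algebraic closure $\overline{F}$
of a field $F$. Every endomorphism of $M$ has a single eigenvalue, so the
residue map of the local algebra $\End(M)$ is
\begin{align}\label{eps}
\epsilon(\varphi)=\frac{\tr(\varphi)}{\dim M}.
\end{align}
We say that $M$ is \emph{$F$-invariant} if it is isomorphic to all of its
conjugates under $\Gal(\overline{F}/F)$.

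Suppose this is the case. Choose a model $M'$ of $M$ over a finite Galois
extension $F'/F$ with group $H$. Isomorphisms form an open subset of a vector
space of homomorphisms, and $F'$ is infinite. Hence $M'$ is isomorphic to its
conjugates already over $F'$. Equivalently, it has a $\sigma$-semilinear
automorphism $u_{\sigma}$ for each $\sigma\in H$. The semilinear automorphisms
therefore form an extension
\begin{align}\label{ext}
1\longrightarrow\Aut(M')\longrightarrow\widetilde{H}\longrightarrow H
\longrightarrow1.
\end{align}

\begin{defi}
The \emph{Brauer class} of $M$ is the class
$$b(M)\in H^2(H,F'^{\ast})\subset\Br(F)$$
of the push-out of (\ref{ext}) along $\epsilon\colon\Aut(M')\to F'^{\ast}$. It
is represented by the cocycle
$\epsilon(u_{\sigma}u_{\tau}u_{\sigma\tau}^{-1})$.
\end{defi}

Enlarging $F'$ inflates this cocycle. So $b(M)$ depends only on the isomorphism
class of $M$, and it commutes with extensions of $F$.

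\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] If $M$ has a model over $F$, then $b(M)=0$. The converse holds when
$M$ is a brick.
\item[(ii)] Let $N$ be an $F$-invariant $\Pi^{\lambda}$-module such that
$\pi(N)$ is indecomposable. Then $b(N)=b(\pi(N))$.
\end{enumerate}
\end{lem}
\begin{proof}
By Galois descent, a model over $F$ amounts to a splitting of (\ref{ext}) for a
suitable $F'$. For a brick, $\epsilon$ is an isomorphism. This proves (i). For
(ii), note that semilinear automorphisms of $N$ are also semilinear
automorphisms of $\pi(N)$, and (\ref{eps}) is the same formula for both.
\end{proof}

\subsection{Generic classes}
Let $Y$ be a smooth irreducible $G$-stable subvariety of a variety of modules,
and suppose that its general point is a brick. By Rosenlicht's theorem, there
is a dense open $G$-stable subset $Y_0$, consisting of bricks, with a geometric
quotient $Y_0\to B$. Put $E=\C(B)=\C(Y)^G$.

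The points of $Y_0(\overline{E})$ above the generic point of $B$ form one orbit,
so they define an $E$-invariant brick. We write $b_Y\in\Br(E)$ for its class.

A $G$-equivariant line bundle on $Y$ has \emph{weight one} if the scalars
$\C^{\ast}\subset G$ act on its fibers by the identity character. The following
argument is standard in the theory of Poincar\'e families (cf.~\cite{Ho},
\cite{Sc}).

\begin{lem}\label{weight}
If $b_Y=0$, then $Y$ carries a line bundle of weight one. Moreover, $b(y)=0$ for
every field $F$ and every $F$-invariant brick $y\in Y(\overline{F})$.
\end{lem}
\begin{proof}
By Lemma~\ref{basic}~(i), the map $Y_0\to B$ has a section after we shrink $B$.
The resulting morphism $(G/\C^{\ast})\times B\to Y_0$ is bijective. Its target
is smooth, so it is an isomorphism. The $\C^{\ast}$-torsor $G\times B\to Y_0$
then gives a line bundle of weight one on $Y_0$.

Extend this bundle to an equivariant coherent sheaf on $Y$, and take the double
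dual. Since $Y$ is smooth and irreducible, the result is a line bundle $L$ of
weight one.

Now let $y\in Y(F')$ be a model of an $F$-invariant brick. The group
$\widetilde{H}$ acts semilinearly on the line $L_y$, and its subgroup
$F'^{\ast}$ acts by multiplication. So the stabilizer of a non-zero vector of
$L_y$ splits (\ref{ext}).
\end{proof}

\begin{cor}\label{schur}
If $\alpha$ is divisible and a general point of $R$ is a brick, then
$b_R\neq0$.
\end{cor}
\begin{proof}
The fiber of an equivariant line bundle at $0\in R$ is a character
$\prod_i\det_i^{m_i}$ of $G$. Its weight is $\sum_im_i\alpha_i$, which cannot
equal one.
\end{proof}

\subsection{Specialization}
Let $\kappa'/\kappa$ be a finite Galois extension. Put
$$F=\kappa((s)),\qquad F'=\kappa'((s^{1/e})),\qquad
\oO'=\kappa'[[s^{1/e}]].$$
Then $F'/F$ is Galois, and every finite extension of $F$ embeds in one of this
form.

\begin{prop}\label{spec}
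Let $x\in R(\oO')$ have geometric generic fiber $M$ and geometric special fiber
$M_0$. Assume that
\begin{itemize}
\item $M$ is indecomposable and $F$-invariant;
\item $M_0$ is indecomposable and $\kappa$-invariant;
\item $\dim\End(M)=\dim\End(M_0)$.
\end{itemize}
Then $b(M)$ is the image of $b(M_0)$ under $\Br(\kappa)\to\Br(F)$. In
particular, $b(M)$ is unramified.
\end{prop}
\begin{proof}
Let $H=\Gal(F'/F)$ and $\sigma\in H$. The module $\Hom(\sigma x,x)$ is the
kernel of the map of free $\oO'$-modules
$$\bigoplus_i\End(\oO'^{\alpha_i})\longrightarrow R(\oO'),\qquad
(\varphi_i)_i\longmapsto(\varphi_{ha}\sigma(x_a)-x_a\varphi_{ta})_a.$$
By our assumptions, this map has the same rank at the generic point and at the
closed point. So its kernel commutes with reduction. The special fibers of
$\sigma x$ and $x$ are isomorphic over $\kappa'$, and such an isomorphism lifts
to an isomorphism over $\oO'$. Thus $x$ has a $\sigma$-semilinear automorphism
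$u_{\sigma}$ over $\oO'$.

By (\ref{eps}), the homomorphism $\epsilon$ sends $\End(x)$ into $\oO'$, and it
commutes with reduction. Hence $b(M)$ is represented by a cocycle
$$a(\sigma,\tau)=\epsilon(u_{\sigma}u_{\tau}u_{\sigma\tau}^{-1})
\in\oO'^{\ast}=\kappa'^{\ast}\times(1+s^{1/e}\oO').$$
This product decomposition is $H$-equivariant, and its second factor is uniquely
divisible. So $a$ is cohomologous to its reduction $\bar{a}$, which takes values
in $\kappa'^{\ast}$.

The reduction of $u_{\sigma}$ is a semilinear automorphism of the special fiber,
lying over the image of $\sigma$ in $\Gal(\kappa'/\kappa)$. Therefore the class of
$\bar{a}$ is the inflation of $b(M_0)$ along $H\to\Gal(\kappa'/\kappa)$.
\end{proof}

\section{Invariance under reflections}\label{reflect}
In this section, $\alpha$ is a divisible positive root with
$\langle\alpha,\alpha\rangle<0$.

\subsection{The class of the generic preprojective module}
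\begin{prop}\label{nonzero}
Let $\lambda$ be generic for $\alpha$, and put
$Y^{\circ}=Y^{\circ}(\lambda,\alpha)$. Then $b_{Y^{\circ}}\neq0$.
\end{prop}
\begin{proof}
By Lemmas~\ref{irr} and~\ref{weight}, it suffices to prove the following.
\begin{itemize}
\item[$(\ast)$] For some field $F$, there is an $F$-invariant
$\Pi^{\lambda}$-module $N$ which is a brick, has dimension vector $\alpha$, and
satisfies $b(N)\neq0$.
\end{itemize}

Let $i$ be a vertex without loops. Since $\langle e_i,e_i\rangle=1$, the vector
$e_i$ is not proportional to $\alpha$. So $\lambda_i\neq0$, and the reflection
functor at $i$ is defined. It takes $F$-invariant bricks to $F$-invariant bricks,
and it identifies their extensions (\ref{ext}). Hence $(\ast)$ holds for
$(\lambda,\alpha)$ if and only if it holds for $(r_i\lambda,s_i\alpha)$. The
latter pair again satisfies our assumptions. We may therefore suppose that
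$\alpha$ lies in the fundamental region.

By Theorem~\ref{kac} and Corollary~\ref{schur}, there is then a field $F$ and an
$F$-invariant brick of $Q$ with dimension vector $\alpha$ and non-zero Brauer
class. Let $x\in R(F')$ be a model, with semilinear automorphisms $u_{\sigma}$ for
$\sigma\in H$.

By Theorem~\ref{cb}~(i), the fiber $\pi^{-1}(x)$ is a non-empty affine subspace
defined over $F'$. Conjugation by $u_{\sigma}$ preserves its set of $F'$-points,
because $\sigma$ fixes $\lambda$. The elements
$u_{\sigma}u_{\tau}u_{\sigma\tau}^{-1}$ are scalars, so these conjugations define an
action of $H$. The barycenter of an $H$-orbit is a fixed point $N$.

The module $N$ is a brick, since $\End(N)\subset\End(x)$. It is $F$-invariant,
since each $u_{\sigma}$ is a semilinear automorphism of it. Finally
$b(N)=b(x)\neq0$ by Lemma~\ref{basic}~(ii).
\end{proof}

\subsection{The class of a top dimensional cell}
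Let $c$ be a $j$-cell and let $\Omega$ be an algebraically closed field.
Inclusions, images and preimages of constructible sets are compatible with
extension of scalars to $\Omega$. So $\Gamma_c$ assigns to each $t\in\Omega^j$ an
isomorphism class $c(t)$ of indecomposable representations over $\Omega$. If
$t\in F^j$ and $\Omega=\overline{F}$, then $c(t)$ is $F$-invariant.

\begin{defi}
Let $K=\C(\A^j)$, and let $\eta\in K^j$ be the generic point. We put
$b(c)=b(c(\eta))\in\Br(K)$.
\end{defi}

\begin{prop}\label{top}
Every $p(\alpha)$-cell $c$ satisfies $b(c)\neq0$.
\end{prop}
\begin{proof}
Put $p=p(\alpha)$. Choose $\lambda$ generic for $\alpha$, and let
$Y=Y(\lambda,\alpha)$. For $x\in c(t)$, Theorem~\ref{cb}~(i) and Lemma~\ref{irr}
give
\begin{align*}
\dim\pi^{-1}(c(t))&=\dim G-\dim\End(x)+\dim\Ext^1(x,x)\\
&=\alpha\cdot\alpha-1+p\\
&=\dim Y-p.
\end{align*}
The sets $\pi^{-1}(c(t))$ are disjoint for different $t\in\A^p$. So their union
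has dimension $\dim Y$, and it is dense in the irreducible variety $Y$.

The map which sends $\pi^{-1}(c(t))$ to $t$ has a constructible graph. In
characteristic zero, it is therefore a morphism on a dense open set. It is
$G$-invariant, and the dimension of its fibers shows that it is dominant. Thus it
embeds $K$ into $E=\C(Y)^G$.

Let $N$ be the $E$-invariant brick which defines $b_{Y^{\circ}}$. By construction,
$\pi(N)$ is obtained from $c(\eta)$ by extension of scalars. So
Lemma~\ref{basic}~(ii) shows that $b(c)$ maps to $b_{Y^{\circ}}$ in $\Br(E)$. This
class is non-zero by Proposition~\ref{nonzero}.
\end{proof}

\section{Non-existence of top dimensional cells}\label{proof}
\subsection{Cells without jumps in codimension one}
For a cell $c$, the function $t\mapsto\dim\End(c(t))$ is constructible. We say
that $c$ \emph{jumps} along a prime divisor $D\subset\A^j$ if the general value
of this function on $D$ differs from its general value on $\A^j$. The next two
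lemmas are proved in Section~\ref{tech}.

\begin{lem}\label{arc}
Let $c$ be a $j$-cell with $j\ge2$ which does not jump along $D$. Let $\eta_D$ be
the generic point of $D$, put $\kappa=\C(D)$, and identify the completed local
ring of $\A^j$ at $\eta_D$ with $\kappa[[s]]$. Then, for some
$\oO'=\kappa'[[s^{1/e}]]$, there is an $x\in R(\oO')$ with geometric generic fiber
$c(\eta)$ and geometric special fiber $c(\eta_D)$.
\end{lem}

\begin{lem}\label{codim}
Let $\alpha$ be a divisible vector in the fundamental region with
$\langle\alpha,\alpha\rangle<0$. For any cell $c$, the set of $t$ such that $c(t)$
is not a brick has dimension at most $p(\alpha)-2$.
\end{lem}

\begin{prop}\label{zero}
Let $c$ be a $j$-cell with $j\ge2$ which does not jump along any prime divisor.
Then $b(c)=0$.
\end{prop}
\begin{proof}
For each prime divisor $D$, the representation given by Lemma~\ref{arc} satisfies
the assumptions of Proposition~\ref{spec}. So $b(c)$ has zero residue along $D$.
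By purity for the Brauer group, a class with zero residue along every prime
divisor of a smooth variety comes from the Brauer group of that variety. Since
$\Br(\A^j)=\Br(\C)=0$, the result follows. (See~\cite{CS} for both facts.)
\end{proof}

\begin{lem}\label{geom}
On a geometric cell, the function $\dim\End(c(t))$ is constant.
\end{lem}
\begin{proof}
Let $Z\to\A^j$ be the geometric quotient. Since $G$ is connected, the irreducible
components of $Z$ are $G$-stable, and so their images are closed. One of them
surjects onto $\A^j$ and hence equals $Z$.

Thus $Z$ is irreducible. The dimension of any orbit in $Z$ is at most that of a
general orbit, and the dimension of any fiber of $Z\to\A^j$ is at least that of a
general fiber. As the fibers are the orbits, they all have the same dimension.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\begin{proof}
Put $p=p(\alpha)$, so that $p\ge2$. Suppose that $c$ is a $p$-cell. Then
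$b(c)\neq0$ by Proposition~\ref{top}.

If $c$ is parametrized, then $c(\eta)$ has a model over $K$, so $b(c)=0$ by
Lemma~\ref{basic}~(i). If $c$ is geometric, then $b(c)=0$ by Lemma~\ref{geom} and
Proposition~\ref{zero}. These contradictions prove (i).

If $\alpha$ lies in the fundamental region, Lemma~\ref{codim} shows that $c(t)$ is
a brick outside a subset of codimension at least two. So Proposition~\ref{zero}
again gives $b(c)=0$. Hence there is no $p$-cell, and the last assertion of (ii)
follows from Theorem~\ref{kac}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{wild}]
The symmetric form of $Q$ is not positive semidefinite. By the Perron--Frobenius
theorem, there is a vector $\beta$ with positive integer entries such that
$(\beta,e_i)<0$ for all $i$. Theorem~\ref{main}~(ii) applies to $m\beta$ for every
$m\ge2$.
\end{proof}

\begin{rmk}\label{piece}
Continuity was used only in Lemma~\ref{arc}. Without it, the existence of a
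$p(\alpha)$-cell for a Schur root implies that $\C(R)^G$ is rational. For the
quiver with two loops, this field is the center of the generic division algebra,
whose rationality over $\C$ is open in general. (See~\cite{Be} for the recent
solution in degree five.) Our argument does not bear on that problem, since the
unramified Brauer group of this field vanishes~\cite{Sa}.
\end{rmk}

\begin{exam}\label{small}
Theorem~\ref{main}~(ii) applies to $m$-tuples of $n\times n$ matrices up to
conjugation, for all $m,n\ge2$. It also applies to the dimension vector $(n,n)$ of
the Kronecker quiver with $m$ arrows, for all $m\ge3$ and $n\ge2$. For pairs of
$2\times2$ matrices one has $A_{\alpha}(q)=q^5+q^3$, and the predicted cell $\A^5$
does not exist.
\end{exam}

\begin{exam}\label{indiv}
Consider triples of linear maps
$$x\colon\C^2\to\C^2,\qquad v\colon\C\to\C^2,\qquad w\colon\C^2\to\C.$$
They are the representations of a quiver with the indivisible dimension vector
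$\alpha=(2,1)$. The bricks fall into three classes, and we write $\LL=[\A^1]$.
\begin{itemize}
\item The vector $v$ is cyclic for $x$. Then $\C^2=\C[z]/(f)$ and $v=1$, where $f$
is monic of degree two and $w$ is arbitrary. This class is parametrized by $\A^4$.
\item The covector $w$ is cyclic for the transpose of $x$, and $v$ is not cyclic.
Then $\C^2=\C[z]/(f)$, the map $w$ takes the coefficient of $z$, and $v$ is a
polynomial of degree at most one which is not coprime to $f$. The parameter space
has class $\LL^2+(\LL-1)\LL^2=\LL^3$.
\item Neither $v$ nor $w$ is cyclic. If $x$ had a single eigenvalue, there would be
a non-zero endomorphism of $\C^2$ commuting with $x$, killing $v$, and with image
in $\ker w$. So $x$ has distinct eigenvalues. The triple is then a brick exactly
when $v$ spans an eigenline and $w$ has this line as its kernel. This class is
parametrized by ordered pairs of distinct eigenvalues.
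\end{itemize}
The total class is $\LL^4+\LL^3+\LL^2-\LL$. If $\iI_{\alpha}$ were a finite
disjoint union of geometric cells, then by Lemma~\ref{geom} the bricks would be in
constructible bijection with a disjoint union of affine spaces. Comparing
Hodge--Deligne polynomials shows that this is impossible.
\end{exam}

\section{Some technical lemmas}\label{tech}
\subsection{Proof of Lemma~\ref{arc}}
\begin{proof}
Let $d$ be the dimension of the orbit $c(t)$ for general $t\in\A^j$. By assumption,
this is also its dimension for general $t\in D$.

The generic fiber of $\Gamma_c\to\A^j$ is geometrically an orbit, so it is
irreducible. Let $\overline{\Gamma}\subset\PP^j\times R$ be its closure. Then
$\overline{\Gamma}$ is irreducible and $G$-stable, of dimension $j+d$. Choose a
dense open set $U\subset\A^j\setminus D$ such that
$\Gamma_c|_U\subset\overline{\Gamma}$. The constructible set $\Gamma_c|_U$ contains
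a dense open subset $\Gamma^{\circ}$ of $\overline{\Gamma}$.

For $t\in D$, put
$$\Xi_t=\{t'\in\PP^j\mid\{t'\}\times c(t)\subset\overline{\Gamma}\}.$$
We first show that $\Xi_t$ is finite for general $t\in D$. Since $c$ is injective,
the sets $\Xi_t\times c(t)$ for $t\in D$ are disjoint from each other and from
$\Gamma^{\circ}$. Their union therefore has dimension at most $j+d-1$. If $\Xi_t$
were infinite for general $t\in D$, the union would have dimension at least
$(j-1)+1+d$, a contradiction.

Next we show that $t\in\Xi_t$ for general $t\in D$. Since $j\ge2$, there is a line
$\ell\subset\PP^j$ through $t$ which meets $U$ and avoids the finite set
$\Xi_t\setminus\{t\}$. Let $W\subset R$ be the projection of
$\overline{\Gamma}\cap(\ell\times R)$. It is $G$-stable, and it is closed because
$\ell$ is proper. It contains $c(t')$ for all $t'\in\ell\cap U$, so by continuity it
contains $c(t)$. This means that $\ell$ meets $\Xi_t$, and hence $t\in\Xi_t$.

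It follows that the orbit $c(\eta_D)$ lies in the geometric fiber of
$\overline{\Gamma}$ over $\eta_D$. Choose a closed point $z$ of the fiber over
$\eta_D$ which belongs to this orbit. Its residue field is finite over $\kappa$.

Let $A$ be the local ring of $\overline{\Gamma}$ at $z$. Choose a non-zero element
$f$ of its maximal ideal which vanishes on the complement of $\Gamma^{\circ}$. Since
$A$ is a Noetherian local domain, it has a prime ideal $\mathfrak{p}$ with
$f\notin\mathfrak{p}$ and $\dim A/\mathfrak{p}=1$.

The point $\mathfrak{p}$ lies in $\Gamma^{\circ}$, so its image in $\PP^j$ is a point
of $U$ which specializes to $\eta_D$. This image must be $\eta$. Thus
$A/\mathfrak{p}$ dominates $\oO_{\A^j,\eta_D}$. By the dimension formula, its
fraction field is finite over $K$.

Now normalize $A/\mathfrak{p}$, localize at a maximal ideal, and complete. We obtain
a finite extension of $\kappa[[s]]$, which embeds in some $\kappa'[[s^{1/e}]]$. The
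projection $\overline{\Gamma}\to R$ gives the required point $x$.
\end{proof}

\subsection{Proof of Lemma~\ref{codim}}
\begin{proof}
We follow Kac's dimension estimate (cf.~\cite{Kac1}, \cite{KR}), and use the
divisibility of $\alpha$ to improve it by one. We may assume that $Q$ is the support
of $\alpha$.

For $0\le\beta\le\alpha$, put $f(\beta)=-(\beta,\alpha-\beta)$ and
$\rho_i=\beta_i/\alpha_i$. Expanding both sides gives
$$f(\beta)=\sum_a\alpha_{ta}\alpha_{ha}(\rho_{ta}-\rho_{ha})^2
-\sum_i(\alpha,e_i)\,\alpha_i\,\rho_i(1-\rho_i).$$
Hence $f(\beta)\ge0$. Suppose that $f(\beta)=0$ and $\beta\neq0,\alpha$. Since $Q$ is
connected, the $\rho_i$ have a common value strictly between $0$ and $1$. Then
$(\alpha,e_i)=0$ for all $i$, contrary to $\langle\alpha,\alpha\rangle<0$. So for
integral $\beta$ we have
\begin{align}\label{one}
f(\beta)\ge1\qquad\text{if }0\le\beta\le\alpha\text{ and }\beta\neq0,\alpha.
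\end{align}

Let $\mathcal{W}$ be the variety of pairs $(x,\varphi)$, where $x\in R$ and $\varphi$
is a non-zero nilpotent endomorphism of $x$. For $m\ge2$, let $T_m$ be the set of $t$
with $\dim\End(c(t))=m$. For such $t$, the orbit $c(t)$ has dimension
$\alpha\cdot\alpha-m$. The nilpotent endomorphisms of each of its points form a vector
space of dimension $m-1$. Therefore
\begin{align}\label{lower}
\dim T_m+\alpha\cdot\alpha-1\le\dim\mathcal{W}.
\end{align}

We stratify $\mathcal{W}$ by the Jordan type of $\varphi$. Let $\beta^k$ be the
dimension vector of $\ker\varphi^k/\ker\varphi^{k-1}$, so that
$$\alpha=\beta^1+\dots+\beta^r,\qquad
\beta^1\ge\dots\ge\beta^r\neq0,\qquad r\ge2.$$
The conjugacy class of $\varphi$ has dimension
$\alpha\cdot\alpha-\sum_k\beta^k\cdot\beta^k$. The representations which commute with
$\varphi$ form a vector space of dimension
$\sum_k\sum_a\beta^k_{ta}\beta^k_{ha}$. So the stratum has dimension
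$$\alpha\cdot\alpha-\sum_k\langle\beta^k,\beta^k\rangle
=\alpha\cdot\alpha-1+p(\alpha)-\delta,$$
where $\delta$ is the integer
$$\delta=-\sum_{k<l}(\beta^k,\beta^l)=\frac{1}{2}\sum_kf(\beta^k).$$
By (\ref{lower}), it remains to prove that $\delta\ge2$.

If $r\ge3$, this follows from (\ref{one}). If $r=2$, put $\beta=\beta^2$ and
$n=-(\beta,\alpha)\ge0$. Then $2\beta\le\alpha$ and
$$\delta=f(\beta)=(\beta,\beta)+n\ge1.$$
Suppose that $\delta=1$. Since $(\beta,\beta)$ is even, $n$ is odd. Moreover,
$$0\le f(2\beta)=4(\beta,\beta)+2n=4-2n.$$
Hence $n=1$. This is impossible, because $n$ is a multiple of $\gcd(\alpha_i)>1$.
\end{proof}

\end{document}
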